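\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\K}{\mathbb K}
\newcommand{\CC}{\mathbb C}
\newcommand{\cala}{\mathcal A}
\newcommand{\calf}{\mathcal F}
\newcommand{\calh}{\mathcal H}
\newcommand{\call}{\mathcal L}
\newcommand{\caln}{\mathcal N}
\newcommand{\calp}{\mathcal P}
\newcommand{\fracg}{\mathfrak g}
\newcommand{\nic}{\mathfrak B}
\newcommand{\sym}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\pf}{\noindent\underline{Proof}. }

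\numberwithin{equation}{section}

\begin{document}

\thispagestyle{empty}
\begin{center}
{\bf THE BASIC COHOMOLOGY OF THE WEIL ALGEBRA\\[2mm] OF A SEMISIMPLE HOPF ALGEBRA}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dubois-Violette and Landi attached a Weil algebra $W(\calh)$ to a Hopf algebra $\calh$ and proved that its cohomology and its invariant cohomology are trivial. They left open its basic cohomology, the algebra of universal characteristic classes. We compute it for every semisimple $\calh$ in characteristic zero: its associated graded algebra is the invariant part of the Ext algebra of the Nichols algebra of $\calh/\K\one$. For a finite group this is dual to the intersection cohomology of Hurwitz spaces. The group $S_3$ gives a polynomial algebra with generators of degrees $2,2,4,4,6,8$, while dihedral groups give classes of degree $5$ coming from modular curves. The main step is the degeneration of a spectral sequence, which we deduce from Hodge theory.
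\end{abstract}

\tableofcontents
\parskip 1ex

\section{Introduction}

The subject of this paper is the theory of characteristic classes for the operations of a Hopf algebra $\calh$ in graded differential algebras. These operations and their connections were defined by Dubois-Violette and Landi \cite{dvl}. Their main results, \cite[Theorems 13 and 14]{dvl}, are that the category of $\calh$-operations with connections has an initial object $W(\calh)$, and that the cohomology and the invariant cohomology of $W(\calh)$ are trivial. Characteristic classes live in a third cohomology, the basic cohomology $H_B(W(\calh))$. Its study was deferred to a second part which, to our knowledge, has not appeared.

For a Lie algebra $\fracg$, Cartan's answer \cite{car} is the algebra of invariant polynomials, which can be written $\Ext_{\wedge\fracg}(\K,\K)^{\fracg}$. We prove that in this form it remains true for every semisimple Hopf algebra over a field $\K$ of characteristic zero (Theorem \ref{main}):
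\begin{equation}
H^m_B(W(\calh))\simeq\bigoplus_{p+n=m}\Ext^{p,n}_{\nic}(\K,\K)^{\calh}.
\label{intro}
\end{equation}
Here $\nic$ is the Nichols algebra (braided exterior algebra) of $\calh/\K\one$, $p$ is the cohomological degree and $n$ is the internal degree. In the classical case the differential vanishes on the basic subalgebra. This fails here, and at first the right-hand side of (\ref{intro}) is only the term $E_1$ of a spectral sequence. We show that the spectral sequence degenerates. Parity cannot be the reason, since $E_1$ can contain classes of odd degree.

For a finite group, (\ref{intro}) expresses the characteristic classes through the intersection cohomology of Hurwitz spaces. In degree $5$ one finds the first cohomology of modular curves (Corollary \ref{groups}). When $\nic$ is finite-dimensional, $H_B(W(\calh))$ is a polynomial algebra (Theorem \ref{poly}), which we determine for the group $S_3$. We also construct the Weil homomorphism, for an arbitrary Hopf algebra over an arbitrary field.

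The closest earlier work is that of \DJ ur\dj evi\'c on quantum principal bundles \cite{dur1}, \cite{dur2}. He defines universal characteristic classes as the cohomology of the invariants of a free differential algebra and proves that they do not depend on the connection. He also gives a horizontal-vertical decomposition and points out that odd classes can occur. Invariant polynomials describe his classes for the special connections called regular. For general connections he notes that the convergence of his spectral sequence does not suffice for the computation. For operations of a Lie algebra in noncommutative algebras, Alekseev and Meinrenken \cite{am} showed that the answer is the classical one.

The link between Nichols algebras and intersection cohomology is due to Kapranov and Schechtman \cite{ks1}. It was applied to Hurwitz spaces by Chang \cite{cha}, and Ma \cite{ma} used it to carry weight filtrations over to quantum shuffle algebras. These papers concern the right-hand side of (\ref{intro}). The comparison with $W(\calh)$ and the degeneration are, as far as we know, new. The geometric theorems on which we rely are stated in \S\ref{geo}.

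Algebras are associative and unital, and the Koszul sign rule is in force. We write $\Delta h=h^{(1)}\otimes h^{(2)}$ for coproducts and $x\mapsto x^{(0)}\otimes x^{(1)}$ for right coactions. An element of lower degree $n$ has upper degree $-n$. For graded spaces, $\Hom$ denotes the span of the homogeneous mappings, and duals are graded duals. Invariants and coinvariants of a $\calh$-module $M$ are denoted by $M^\calh$ and $M_\calh$. Recall that a semisimple Hopf algebra is finite-dimensional.

\section{Operations and characteristic classes}

In this section we recall what is needed from \cite{dvl}, construct the Weil homomorphism and split the differential of $W(\calh)$ into two parts.

\subsection{The Weil algebra $W(\calh)$}

Let $\calh$ be a Hopf algebra and set $\ad(h)g=S(h^{(1)})gh^{(2)}$. A {\sl $\calh$-operation} is an $\mathbb N$-graded differential algebra $\Omega$ with operators $i_h$ of degree $-1$, linear in $h\in\calh$, such that $i_\one=0$ and such that, with
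\begin{equation}
L_h=di_h+i_hd+\varepsilon(h)I,
\label{cartan}
\end{equation}
one has
\begin{gather}
i_h(ww')=i_{h^{(1)}}(w)L_{h^{(2)}}(w')+(-1)^{|w|}w\,i_h(w'),\label{leib}\\
i_gL_h=L_{h^{(1)}}i_{\ad(h^{(2)})g},\qquad L_hL_g=L_{hg}.\label{rel}
\end{gather}
The {\sl horizontal} subalgebra $\Omega_H$ is the common kernel of the $i_h$. The {\sl basic} subalgebra $\Omega_B$ consists of the $w\in\Omega_H$ with $L_hw=\varepsilon(h)w$ for all $h$. It is stable by $d$ and its cohomology is denoted by $H_B(\Omega)$.

The algebra $C(\calh)$ of multilinear forms on $\calh$, with the Hochschild differential for trivial coefficients, is a $\calh$-operation. For $\psi\in\calh^\ast$ one has $i_h\psi=\psi(h-\varepsilon(h)\one)$ and $L_h\psi=\psi\circ\ad(h)$. A {\sl connection} on $\Omega$ is a homomorphism of graded algebras $\alpha:C(\calh)\to\Omega$ commuting with the $i_h$ and the $L_h$. Its {\sl curvature} is $\varphi=d\alpha-\alpha d$.

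The Weil algebra $W=W(\calh)$ is the differential envelope of the graded algebra $C(\calh)$. It is a $\calh$-operation with connection. By \cite[Theorem 13]{dvl}, each connection $\alpha$ on a $\calh$-operation $\Omega$ is the image of the connection of $W$ by a unique morphism of $\calh$-operations $W(\alpha):W\to\Omega$.

\subsection{The Weil homomorphism}

The analogues of the next statement in \cite{car}, \cite{dur2} and \cite{am} concern connections which are linear mappings and can be joined by a segment. When $\dim\calh=\infty$ the algebra $C(\calh)$ is not generated in degree $1$, and we use the cochains of the interval instead.

\begin{proposition}\label{weil}
Let $\calh$ be any Hopf algebra over any field and let $\Omega$ be a $\calh$-operation which admits a connection $\alpha$. The homomorphism $H_B(W(\calh))\to H_B(\Omega)$ induced by $W(\alpha)$ does not depend on $\alpha$.
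\end{proposition}

\pf Let $\mathcal I$ be the graded differential algebra with basis $e_0,e_1,\eta$, where $e_0,e_1$ are orthogonal idempotents of degree $0$ with sum $\one$, and $\eta=e_0\eta e_1=de_1=-de_0$. The operators $i_h\otimes I$ make $\Omega\otimes\mathcal I$ a $\calh$-operation with basic subalgebra $\Omega_B\otimes\mathcal I$. If $\alpha_0,\alpha_1$ are connections on $\Omega$, then $\alpha_0\otimes e_0+\alpha_1\otimes e_1$ is a connection on $\Omega\otimes\mathcal I$. Taking the coefficient of $e_0$ or of $e_1$ is a morphism to $\Omega$, so the corresponding morphism $W\to\Omega\otimes\mathcal I$ has the form
\[
w\mapsto W(\alpha_0)(w)\otimes e_0+W(\alpha_1)(w)\otimes e_1+\kappa(w)\otimes\eta .
\]
If $w$ is a basic cocycle, so is its image. Hence $\kappa(w)$ is basic and $W(\alpha_1)(w)-W(\alpha_0)(w)=\pm d\kappa(w)$. \qed

\subsection{The bicomplex $W_B(\calh)$}\label{bic}

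From now on $\calh$ is finite-dimensional. Then $C(\calh)=T(\calh^\ast)$, and $W$ is the tensor algebra of the space of letters $\alpha(\psi)$ and $\varphi(\psi)$, $\psi\in\calh^\ast$, of degrees $1$ and $2$. One has
\[
d\alpha(\psi)=\varphi(\psi)+\alpha(d\psi),\quad d\varphi(\psi)=-\varphi(d\psi),\quad i_h\varphi(\psi)=0,\quad L_h\varphi(\psi)=\varphi(L_h\psi),
\]
where $d\psi\in\calh^\ast\otimes\calh^\ast$ and $\varphi(\psi\psi')=\varphi(\psi)\alpha(\psi')-\alpha(\psi)\varphi(\psi')$.

Let $W^{p,n}\subset W^{p+n}$ be spanned by the words of $n$ letters, $p$ of which are curvatures. Then $d=d'+d''$, with $d'$ of bidegree $(1,0)$ and $d''$ of bidegree $(0,1)$. Since $d'\alpha(\psi)=\varphi(\psi)$ and $d'\varphi(\psi)=0$, the complex $(W,d')$ is the tensor algebra of an acyclic complex, so
\begin{equation}
H(W,d')=\K .
\label{acy}
\end{equation}
The operators $i_h$ and $L_h$ have bidegrees $(0,-1)$ and $(0,0)$. Therefore $W_B$ is a sub-bicomplex.

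Let $D=\oplus_{p,n\geq0}D^{p,n}$ be any bicomplex. We say that a $d'$-cocycle $x_0\in D^{p,n}$ {\sl extends} if there are $x_j\in D^{p-j,n+j}$ with $d(x_0+x_1+\dots+x_p)=0$. We call $D$ {\sl degenerate} if all such cocycles extend. This means that the spectral sequence of the decreasing filtration by $n$ stops at $E_1=H(D,d')$, and then $\gr H(D,d)=H(D,d')$. If a morphism of bicomplexes is an isomorphism on $E_1$, it is an isomorphism on all later terms and on total cohomology. Its source is then degenerate if and only if its target is.

\section{The Nichols algebra of the operators $i_h$}

In this section we identify the algebra generated by the $i_h$ on $W$, and we replace $W_B$ by a bar construction.

\subsection{Nichols algebras}

For the facts recalled here see \cite{as}, \cite{hs}. We work in the category of graded right Yetter-Drinfeld modules over $\calh$, with action $\triangleleft$ and braiding
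\[
c(x\otimes y)=(-1)^{|x||y|}\,y^{(0)}\otimes x\triangleleft y^{(1)} .
\]
An object is called {\sl positive} if it has the form $E=\oplus_{n\geq1}E_n$ with $\dim E_n<\infty$. A bialgebra $R$ in this category is {\sl connected} if $R=\K\oplus R^+$ with $R^+$ positive. We write $P(R)$ for its primitive elements and set $Q(R)=R^+/(R^+)^2$.

For $E$ positive, the tensor algebra $T(E)$ is a connected bialgebra in which $E$ is primitive. It has a second grading, the {\sl length}, equal to $r$ on $E^{\otimes r}$. The same space, with the braided shuffle product and the deconcatenation coproduct, is a bialgebra $\mathrm{Sh}(E)$. For $w\in S_r$ let $c_w$ be the action on $E^{\otimes r}$ of the positive braid of minimal length $l(w)$ lifting $w$. The symmetrizers $\sym_r=\sum_wc_w$ form a bialgebra homomorphism $\sym:T(E)\to\mathrm{Sh}(E)$, and the {\sl Nichols algebra} is $\nic(E)=T(E)/\ker\sym$. One has $P(\nic(E))=E$, and $\ker\sym$ is the largest biideal of $T(E)$ contained in $\oplus_{r\geq2}E^{\otimes r}$. The following criterion is standard.

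\begin{lemma}\label{crit}
If $R$ is connected and $P(R)\to Q(R)$ is bijective, then $R\simeq\nic(P(R))$.
\end{lemma}

\pf Let $E=P(R)$. The hypothesis says that $T(E)\to R$ is surjective with kernel in length $\geq2$. Hence there is a surjection of bialgebras $R\to\nic(E)$. It is injective on primitive elements, so it is injective. \qed

The {\sl bosonization} $\calh\#R$ is the graded Hopf algebra with underlying space $\calh\otimes R$ which contains $\calh$ as a Hopf subalgebra and $R$ as a subalgebra, with
\begin{equation}
xh=h^{(1)}(x\triangleleft h^{(2)}),\qquad \Delta x=x_{[1]}^{(0)}\otimes x_{[1]}^{(1)}x_{[2]}
\label{bos}
\end{equation}
for $x\in R$ and $h\in\calh$. Here $x_{[1]}\otimes x_{[2]}$ is the coproduct in $R$.

\subsection{The structure of $W(\calh)$ over its horizontal subalgebra}

Let $Y$ be $\calh/\K\one$ placed in lower degree $1$, and let $y_h$ be the class of $h$. It is a Yetter-Drinfeld module for $y_g\triangleleft h=y_{\ad(h)g}$ and $y_h\mapsto y_{h^{(1)}}\otimes h^{(2)}$. We set
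\[
\nic=\nic(Y),\qquad \caln=\calh\#\nic .
\]
Up to conventions, $\caln$ is dual to the exterior Hopf algebra \cite{wor}, \cite{brz} of the universal first order calculus on $\calh^\ast$. As observed in \cite[Appendix A]{dvl}, relations (\ref{cartan})--(\ref{rel}) imply that $h\mapsto L_h$, $y_h\mapsto i_h$ makes any $\calh$-operation a module algebra over $\calh\#T(Y)$. Part (b) below is the counterpart of the horizontal-vertical decomposition of \cite{dur2}.

\begin{proposition}\label{cofree}
$\mathrm{(a)}$ The action of $\calh\#T(Y)$ on $W$ factors through $\caln$.\\
$\mathrm{(b)}$ The graded $\nic$-module $W$ is isomorphic to the coinduced module $\Hom(\nic,W_H)$.\\
$\mathrm{(c)}$ If $\calh$ is semisimple, $W$ is an injective graded $\caln$-module.
\end{proposition}

\pf (a) The kernel of $\calh\#T(Y)\to\caln$ is a coideal, so the elements of $W$ that it annihilates form a subalgebra. This kernel lies in $\calh\,T(Y)Y^2$, hence it annihilates all the letters.

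(b) We first show by induction that no nonzero $x\in\nic_n$ annihilates $W^{0,n}$. For $n=1$ this follows from $i_h\alpha(\psi)=\psi(h-\varepsilon(h)\one)$. Let $n\geq2$ and $0<k<n$, and take $w\in W^{0,k}$, $w'\in W^{0,n-k}$. For degree reasons, only the component of the coproduct of $x$ in $\nic_k\otimes\nic_{n-k}$ contributes to $x(ww')$. As $\calh$ acts on scalars by $\varepsilon$, formula (\ref{bos}) gives $x(ww')=\pm(x_{[1]}w)(x_{[2]}w')$. If $x$ annihilates $W^{0,n}$, this component vanishes for every $k$ by the induction hypothesis. Then $x$ is primitive, so $x=0$. It follows that every linear form on $\nic_n$ is $x\mapsto xw$ for some $w\in W^{0,n}$.

Choose a homogeneous linear projection $\pi:W\to W_H$ and define
\[
\Phi:W\to\Hom(\nic,W_H),\qquad \Phi(w)(x)=\pi(xw).
\]
This mapping is $\nic$-linear for the action $(x'f)(x)=f(xx')$. If $w\neq0$, take $x$ homogeneous of maximal degree with $xw\neq0$. Then $xw$ is horizontal, so $\Phi(w)\neq0$.

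For $z\in W_H$ homogeneous and $w\in W^{0,n}$, relation (\ref{leib}) gives $x(zw)=\pm z(xw)$. Thus $\Phi(zw)$ vanishes on $\nic_k$ for $k>n$ and is $x\mapsto\pm(xw)z$ on $\nic_n$. Every $f\in\Hom(\nic,W_H)$ vanishes in large degrees. Induction on the largest degree in which $f$ is nonzero now shows that $\Phi$ is surjective.

(c) For a graded $\caln$-module $M$, the formula $h\cdot f=h^{(1)}\circ f\circ S(h^{(2)})$ defines an action of $\calh$ on $\Hom_\nic(M,W)$ whose invariants are $\Hom_\caln(M,W)$. The functor $\Hom_\nic(-,W)$ is exact by (b), and taking invariants is exact. \qed

\subsection{The differentials $d_\theta$}

In the rest of the paper $\K$ has characteristic zero and $\calh$ is semisimple.

Let $R$ be a connected bialgebra generated by $P(R)$. Let $\theta$ be an {\sl invariant form} on $R_1$, that is a linear form with $\theta(x\triangleleft h)=\varepsilon(h)\theta(x)$. Extend it to $\cala=\calh\#R$ by $\theta(hx)=\varepsilon(h)\theta(x)$ in degree $1$ and by zero in the other degrees. Then $\theta(ab)=\theta(a)\varepsilon(b)+\varepsilon(a)\theta(b)$, so
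\begin{equation}
d_\theta=(\theta\otimes I-I\otimes\theta)\circ\Delta
\label{dtheta}
\end{equation}
is an antiderivation of $\cala$ which lowers the degree by one. It is also a coderivation, by coassociativity. It vanishes on $\calh$, and for $x\in P(R)$ one has
\begin{equation}
d_\theta x=\theta(x^{(0)})x^{(1)}-\theta(x)\one\in\calh .
\label{dprim}
\end{equation}
The derivation $d_\theta^2$ thus vanishes on generators, and $(\cala,d_\theta)$ is a graded differential Hopf algebra.

Let $\chi$ be the character of the regular representation of $\calh$ divided by $\dim\calh$. By \cite{lr} one has $S^2=I$ and $\chi(h^{(1)})h^{(2)}=\chi(h)\one$. Since $\chi$ is a trace, $\chi(\ad(h)g)=\varepsilon(h)\chi(g)$. Hence $\theta_0(y_h)=\varepsilon(h)-\chi(h)$ is an invariant form on $Y$, and (\ref{dprim}) gives
\[
d_{\theta_0}y_h=h-\varepsilon(h)\one .
\]
Relation (\ref{cartan}) therefore says that $W$ is a differential module over $(\caln,d_{\theta_0})$.

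\subsection{The bar bicomplex}

Let $R$, $\theta$, $\cala$ be as above and set $\bar\cala=\cala/\calh$. The normalized bar resolution $\Pi$ of the $\cala$-module $\K$ relative to $\calh$ has the terms
\[
\Pi_q=\cala\otimes_\calh\bar\cala\otimes_\calh\dots\otimes_\calh\bar\cala\otimes_\calh\K\qquad(q\text{ factors }\bar\cala).
\]
They are projective, because they are induced from $\calh$. The $\calh$-bilinear mapping $d_\theta$ induces a second differential on $\Pi$.

Let $B(R)=\oplus_p(R^+)^{\otimes p}$ be the reduced bar complex of $R$. Since $\bar\cala=\calh\otimes R^+$, formula (\ref{bos}) identifies $\K\otimes_\cala\Pi$ with $B(R)_\calh$, the coinvariants for the diagonal action. So $B(R)_\calh$ is a bicomplex. We denote its dual by
\[
D(R,\theta)=\Hom_\cala(\Pi,\K).
\]
The bidegree $(p,n)$ records the number of factors and the sum of their degrees. The differential $d'$ is dual to the bar differential and $d''$ comes from $d_\theta$. Thus
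\begin{equation}
H^{p,n}(D(R,\theta),d')=\Ext_R^{p,n}(\K,\K)^\calh .
\label{E1}
\end{equation}
This bicomplex is an analogue of the Bott-Shulman complex of a Lie group \cite{bss}. For Lie groups, equivariant de Rham cohomology is described as a differential Ext in \cite{hue}.

\begin{proposition}\label{comp}
The bicomplexes $W_B$ and $D(\nic,\theta_0)$ are connected by two morphisms which are isomorphisms on $d'$-cohomology. They induce isomorphisms of graded commutative algebras
\[
H(W_B,d')\simeq\Ext_\nic(\K,\K)^\calh,\qquad H_B(W)\simeq\Ext_{(\caln,d_{\theta_0})}(\K,\K),
\]
the last Ext being taken in the derived category of differential modules.
\end{proposition}

\pf Take $\cala=\caln$ and consider the complex $\Hom_\caln(\Pi,W)$. Give the bidegree $(p+q,n)$ to a mapping on $\Pi_q$ which, for each $k$, sends the elements of internal degree $k$ into $W^{p,n-k}$. One obtains a bicomplex whose first differential combines the bar differential with the differential $d'$ of $W$. The augmentation $\Pi\to\K$ and the unit $u:\K\to W$ give morphisms of bicomplexes
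\[
W_B=\Hom_\caln(\K,W)\longrightarrow\Hom_\caln(\Pi,W)\longleftarrow\Hom_\caln(\Pi,\K)=D(\nic,\theta_0).
\]
For fixed $n$ the middle term is a first quadrant double complex in $(p,q)$. The left arrow is an isomorphism on $d'$-cohomology because $W$ is injective. So is the right arrow, by (\ref{acy}) and the projectivity of the $\Pi_q$.

It remains to compare the products. The differential module $\Pi$ is filtered by $q$, with subquotients induced from complexes of $\calh$-modules. It is therefore a homotopically projective resolution of $\K$. The second isomorphism thus sends a basic cocycle $x:\K\to W[m]$ to the morphism $u^{-1}x$ of the derived category. This category is monoidal for $\otimes_\K$, and the product $W\otimes W\to W$ is a morphism of differential modules which carries $u\otimes u$ to $u$. Hence $xx'$ is sent to $u^{-1}x\otimes u^{-1}x'$. On the graded endomorphisms of the unit object, the tensor product agrees with composition and is graded commutative \cite{sa}. The same argument applies to $(\caln,0)$ and $(W,d')$, and restriction identifies the algebra $\Ext_\caln(\K,\K)$ with $\Ext_\nic(\K,\K)^\calh$. \qed

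\section{The Jantzen filtration of a tensor algebra}

In this section $\K=\CC$ and $E$ is any positive Yetter-Drinfeld module. We filter $T(E)$ by deforming its braiding and establish two properties of this filtration.

\subsection{Definition of the filtration}

Let $M$ be a finite-dimensional vector space and let $\phi$ be an injective endomorphism of the $\CC[[t]]$-module $M[[t]]$. The {\sl Jantzen filtration} of $\phi$ is
\[
J^iM=\{x(0)\ \vert\ x\in M[[t]],\ \phi(x)\in t^iM[[t]]\}.
\]
There are bases $(e_a)$ and $(e'_a)$ of $M[[t]]$ with $\phi(e_a)=t^{k_a}e'_a$, and $J^iM$ is spanned by the $e_a(0)$ with $k_a\geq i$. So the filtration is finite, and the filtration of $\phi\otimes\phi'$ is the tensor product of those of $\phi$ and $\phi'$. Moreover, if $f$ and $f'$ are $\CC[[t]]$-linear and $\phi'f=f'\phi$, then $f(0)$ preserves the filtrations.

Multiply the braiding of two elements of lengths $a$ and $b$ by $e^{abt}$. One obtains bialgebras $T_t$ and $\mathrm{Sh}_t$ over $\CC[[t]]$, and a homomorphism $\sym(t):T_t\to\mathrm{Sh}_t$ with components
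\[
\sym_r(t)=\sum_{w\in S_r}e^{l(w)t}c_w .
\]
In each degree its determinant is a polynomial in $e^t$ with constant term $1$, so $\sym(t)$ is injective. Let $J^iT(E)$ be its Jantzen filtration. By the preceding remarks it is preserved by the product, the coproduct, the action and the coaction of $\calh$. Hence $\gr T(E)$ is a connected bialgebra. Since $J^1T(E)=\ker\sym$, one has $\gr^0T(E)=\nic(E)$. We give the bar complex $B(T(E))$ the tensor product filtration.

\subsection{Three results from geometry}\label{geo}

Let $X_r=\mathrm{Sym}^r\CC$ be the space of monic polynomials of degree $r$, stratified by the multiplicities of the roots. Let $j:U_r\to X_r$ be the open stratum. It is the complement of the discriminant, and its fundamental group is the braid group $\Br_r$, with generators $\sigma_k$. The dilations of $\CC$ preserve the strata and contract $X_r$ to the origin $o$. So, for any complex $\calf$ constructible for this stratification, restriction to the stalk is an isomorphism
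\begin{equation}
H^k(X_r,\calf)\simeq H^k(\calf_o).
\label{cone}
\end{equation}

Let $\calp_r$ be the part of degree $r$ of the linear braided category generated by a universal graded bialgebra whose component of degree $0$ is the unit object \cite{ks3}. Its objects are the sequences $\lambda=(\lambda_1,\dots,\lambda_p)$ of positive integers with sum $r$. Its morphisms are generated by the products of two adjacent factors, the components of the coproduct of one factor, and the braidings of adjacent factors with their inverses. The relations are those imposed by the axioms of a bialgebra in a braided category.

A {\sl $\calp_r$-module} is a linear functor $N$ from $\calp_r$ to finite-dimensional vector spaces. It has a bar complex $B(N)=\oplus_\lambda N(\lambda)$, graded by $p$, whose differential is the alternating sum of the products. A braided bialgebra graded by length, with finite-dimensional components $R(k)$, defines the $\calp_r$-module $\lambda\mapsto R(\lambda_1)\otimes\dots\otimes R(\lambda_p)$. The bar complex of this module is the part of length $r$ of $B(R)$.

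We say that a local system is {\sl of Hodge type} if it is a direct summand of a finite sum of complexified polarizable rational variations of Hodge structure with quasi-unipotent local monodromies. We use the following known results.

\noindent{\bf (A)} (Kapranov and Schechtman.) {\sl There is an equivalence $N\mapsto\calf(N)$ between $\calp_r$-modules and perverse sheaves on $X_r$ constructible for the above stratification. Functorially in $N$, the restriction of $\calf(N)$ to $U_r$ is $\call[r]$, where $\call$ has fibre $N(1,\dots,1)$ and $\sigma_k$ acts by minus the $k$-th braiding, and $H^{-p}(\calf(N)_o)=H_p(B(N))$.}

The equivalence is \cite[Theorem 1.3]{ks3}. The sheaf $\calf(N)$ is constructed as a Cousin complex whose stalk at $o$ is the bar complex, see \cite[\S3]{ks2} and \cite[\S\S3--4]{ks1}.

\noindent{\bf (B)} (Beilinson and Bernstein \cite{bb}; for Hodge modules, Davis and Vilonen \cite{dv1}, \cite[Theorem 3.7]{dv2}.) For a local system $\call$ on $U_r$, let $\call^{(i)}$ be $\call\otimes\CC[t]/(t^i)$ with the action of each $\sigma_k$ multiplied by $e^t$. This is the twist of $\call$ by a formal power of the discriminant. Set $J^0=j_!\call[r]$. For $i\geq1$ let $J^i$ be the image in $J^0$ of the kernel of the canonical morphism of perverse sheaves $j_!\call^{(i)}[r]\to Rj_\ast\call^{(i)}[r]$. {\sl If $\call[r]$ underlies a polarizable Hodge module of weight $w$, then $J^i$ is the part of weight $\leq w-i$ of the mixed Hodge module $j_!\call[r]$.}

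\noindent{\bf (C)} (Godfard \cite[\S3.2]{go1}, \cite[Theorem 1.1 and \S1.3]{go2}.) {\sl For simple objects $V,V_1,\dots,V_r$ of a modular fusion category over $\CC$, the local system $\Hom(V,V_1\otimes\dots\otimes V_r)$ on the space of ordered configurations of $r$ points of $\CC$ is of Hodge type.}

We also use the formalism of weights \cite{sai}. The perverse sheaf underlying a polarizable pure Hodge module is semisimple, direct images do not lower weights, and inverse images do not raise them.

\subsection{Two properties of the filtration}

\begin{lemma}\label{type}
If $\dim E<\infty$, the local system on $U_r$ with fibre $E^{\otimes r}$, on which $\sigma_k$ acts by minus the $k$-th braiding, is of Hodge type.
\end{lemma}

\pf The ungraded finite-dimensional Yetter-Drinfeld modules over $\calh$ form a modular fusion category, the centre of the category of $\calh$-modules. In a pure braid any two strands cross an even number of times, so all the signs cancel. The pull-back of our local system to the ordered configurations is therefore a sum of local systems as in (C). Finally, a local system is a summand of the direct image of its pull-back by a finite covering, and such direct images preserve Hodge type. \qed

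For the algebra of a finite group $G$, (C) is not needed. A pure braid then acts on each $G^r$-homogeneous component of $E^{\otimes r}$ through an element of $G^r$, so the monodromy is finite.

The next lemma is a form of the usual argument for the purity of the stalk at the vertex of a cone.

\begin{lemma}\label{weights}
Let $r\geq2$ and let $\call$ be of Hodge type. In the notation of $\mathrm{(B)}$, the perverse sheaves $J^i/J^{i+1}$ are semisimple, and $H^k(X_r,J^0/J^2)\to H^k(X_r,J^0/J^1)$ is zero for all $k$.
\end{lemma}

\pf The $J^i$ are additive functors of $\call$, so we may assume that $\call[r]$ underlies a polarizable Hodge module of weight $w$. By (B), $J^i/J^{i+1}$ is pure, hence semisimple, and $H^k(X_r,J^0/J^1)$ has weights $\geq w+k$. Since $o\notin U_r$, the stalk of $J^0$ at $o$ vanishes. So (\ref{cone}) gives isomorphisms of mixed Hodge structures
\[
H^k(X_r,J^0/J^2)\simeq H^{k+1}(X_r,J^2)\simeq H^{k+1}((J^2)_o).
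\]
The last space has weights $\leq(w-2)+(k+1)<w+k$. Hence the mapping vanishes. \qed

\begin{proposition}\label{key}
Let $E$ be a positive Yetter-Drinfeld module and set $B=B(T(E))$.\\
$\mathrm{(a)}$ The bialgebra $\gr T(E)$ is the Nichols algebra of a positive Yetter-Drinfeld module.\\
$\mathrm{(b)}$ For $p\geq2$, the mapping $H_p(B/J^2B)\to H_p(B/J^1B)$ is zero.
\end{proposition}

\pf In degrees $\leq n$ all the objects involved depend only on $E_1\oplus\dots\oplus E_n$, so we may assume that $\dim E<\infty$. Fix a length $r\geq2$ and let $\call$ be the local system of Lemma \ref{type}.

Let $\mu_\lambda:(1,\dots,1)\to\lambda$ be the iterated product in $\calp_r$. For each generating morphism $g:\lambda\to\lambda'$, the bialgebra axioms give $g\mu_\lambda=\mu_{\lambda'}b$ for some $b\in\CC[\Br_r]$. Suppose that all the $\mu_\lambda$ act bijectively on a module $N$. Then any $\Br_r$-linear mapping $f:N(1,\dots,1)\to N'(1,\dots,1)$ extends uniquely to a morphism $N\to N'$, with components $\mu_\lambda f\mu_\lambda^{-1}$. By (A), $\calf(N)$ has the universal property of $j_!j^\ast\calf(N)$, which is perverse because $j$ is affine. So these two sheaves are isomorphic. Dually, if all the iterated coproducts $\lambda\to(1,\dots,1)$ act bijectively, then $\calf(N)=Rj_\ast j^\ast\calf(N)$.

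The first case applies to the $\calp_r$-module defined by $T_t/t^iT_t$ and the second to the one defined by $\mathrm{Sh}_t/t^i\mathrm{Sh}_t$, tensor products being taken over $\CC[t]/(t^i)$. The morphism $\sym(t)$ is the identity on the object $(1,\dots,1)$, so it corresponds to the canonical morphism $j_!\call^{(i)}[r]\to Rj_\ast\call^{(i)}[r]$.

Let $N$ be the $\calp_r$-module defined by $T(E)$. Let $J^iN$ be the image in $N$ of the kernel of $\sym(t)$ modulo $t^i$. As $\calf$ is exact, $\calf(J^iN)$ is the sheaf $J^i$ of (B). On $N(\lambda)$ this is the Jantzen filtration of $\sym_{\lambda_1}(t)\otimes\dots\otimes\sym_{\lambda_p}(t)$, that is the tensor product filtration. Hence $B(J^iN)$ is the part of length $r$ of $J^iB$, and $\gr N$ is the $\calp_r$-module defined by $\gr T(E)$.

Bar chains with $p\geq2$ factors have length at least $2$. So (b) follows from Lemma \ref{weights}, (\ref{cone}) and (A).

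For a $\calp_r$-module $M$, let $P(M)\subset M(r)$ be the common kernel of the coproducts $M(r)\to M(a,r-a)$. Let $Q(M)$ be the quotient of $M(r)$ by the images of the products $M(a,r-a)\to M(r)$. Extended by zero on the other objects, these are a submodule and a quotient module of $M$. If $M$ is simple, then either both vanish or both equal $M$. Thus $P(M)\to Q(M)$ is bijective for every semisimple $M$. By Lemma \ref{weights} and (A), this applies to $\gr N$. Therefore $P(\gr T(E))\to Q(\gr T(E))$ is bijective in each length $r\geq2$. In length $1$ it is the identity of $E$, and Lemma \ref{crit} gives (a). \qed

\noindent\underline{Remark}. For finite groups, the transfer of the weight filtration through the Kapranov-Schechtman correspondence was carried out by Ma \cite{ma}, on the dual algebra $\mathrm{Sh}(E)$. We claim no priority for this idea. What matters below is that (a) and (b) together allow an induction over all Nichols algebras at once.

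\section{The basic cohomology of $W(\calh)$}

In this section we prove the degeneration, deduce formula (\ref{intro}) and work out examples.

\subsection{Degeneration of the bar bicomplex}

\begin{theorem}\label{degen}
Let $\calh$ be a semisimple Hopf algebra over $\CC$. For every positive Yetter-Drinfeld module $E$ and every invariant form $\theta$ on $E_1$, the bicomplex $D(\nic(E),\theta)$ is degenerate.
\end{theorem}

\pf Write $D=D(\nic(E),\theta)$. We show by induction on $p$, simultaneously for all $E$, $\theta$ and $n$, that every $d'$-cocycle $x_0\in D^{p,n}$ extends. For $p=0$ there are only the constants.

For $p=1$, a $d'$-cocycle is an invariant linear form on $\nic(E)^+$ which vanishes on products. The element $d''x_0$ is again a $d'$-cocycle. It vanishes on $E$, because $d_\theta E\subset\calh$ by (\ref{dprim}). As $E$ generates $\nic(E)$, one has $d''x_0=0$.

Let $p\geq2$. The algebras $T(E)$, $\nic(E)$ and $\gr T(E)$ have the same component $E_1$ in degree $1$. They are generated by primitive elements, the last one by Proposition \ref{key}(a). So $d_\theta$ is defined on their three bosonizations. The coproduct of $\calh\#T(E)$ preserves the filtration by the $\calh\otimes J^iT(E)$, and $\theta$ vanishes on $\calh\otimes J^1T(E)$. By (\ref{dtheta}), $d_\theta$ preserves this filtration and induces the differential $d_\theta$ of $\calh\#\gr T(E)$.

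Hence $F=B(T(E))_\calh$ is a filtered bicomplex. Since coinvariants are exact, there are isomorphisms of bicomplexes
\[
\gr F\simeq B(\gr T(E))_\calh,\qquad F/J^1F\simeq B(\nic(E))_\calh .
\]
Let $\widetilde D$ and $D_1$ be the duals of $F/J^2F$ and of $J^1F/J^2F$. We obtain an exact sequence of bicomplexes
\[
0\to D\to\widetilde D\to D_1\to0,
\]
in which $D_1$ is a direct summand of $D(\gr T(E),\theta)$.

By Proposition \ref{key}(b), the mapping $H^p(D,d')\to H^p(\widetilde D,d')$ is zero. So $x_0=d'\tilde v_0$ for some $\tilde v_0\in\widetilde D^{p-1,n}$, and the image $v_0$ of $\tilde v_0$ in $D_1$ is a $d'$-cocycle. By Proposition \ref{key}(a), the induction hypothesis applies to $D(\gr T(E),\theta)$, and hence to its summand $D_1$. There is therefore a $d$-cocycle $v_0+\dots+v_{p-1}$ with $v_k\in D_1^{p-1-k,n+k}$. Lift each $v_k$, $k\geq1$, to an element $\tilde v_k\in\widetilde D$ of the same bidegree, and set
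\[
x=d(\tilde v_0+\dots+\tilde v_{p-1}).
\]
The image of $x$ in $D_1$ is zero, so $x$ is a $d$-cocycle of $D$. Its components have bidegrees $(p-k,n+k)$ with $k\geq0$, and the one of bidegree $(p,n)$ is $d'\tilde v_0=x_0$. \qed

\subsection{The universal characteristic classes}

We filter $H_B(W)$ by the number $n$ of letters, as in \S\ref{bic}. When $\K=\CC$, we denote by $\call_n$ the local system on $U_n$ with fibre $(Y^{\otimes n})_\calh$ on which $\sigma_k$ acts by minus the $k$-th braiding. Intersection cohomology is normalized to begin in degree $0$.

\begin{theorem}\label{main}
Let $\calh$ be a semisimple Hopf algebra over a field $\K$ of characteristic zero. The bicomplex $W_B(\calh)$ is degenerate, the algebra $H_B(W(\calh))$ is graded commutative, and there is an isomorphism of algebras
\[
\gr H_B(W(\calh))\simeq\Ext_\nic(\K,\K)^\calh
\]
which maps $\gr^nH^m_B$ onto $\Ext_\nic^{m-n,n}(\K,\K)^\calh$. For $\K=\CC$ one has
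\begin{equation}
\gr^nH^m_B(W(\calh))\simeq IH^{2n-m}(\mathrm{Sym}^n\CC,\call_n)^\ast .
\label{IH}
\end{equation}
\end{theorem}

\pf For $\K=\CC$, the degeneracy follows from Proposition \ref{comp} and Theorem \ref{degen}. In general $\calh$ is defined over a finitely generated subfield of $\K$, which embeds in $\CC$. Semisimplicity means that $\varepsilon$ is nonzero on the integrals. Degeneracy means that $H^m(W_B,d)$ and $H^m(W_B,d')$ have the same finite dimension for all $m$. Both conditions are unaffected by extension of scalars, so $W_B$ is degenerate for every $\K$. The statements on algebras now follow from Proposition \ref{comp}.

Finally, for $E=Y$ the length equals the degree. The perverse sheaf attached to $\nic$ on $X_n$ is $J^0/J^1$, the intermediate extension of its restriction to $U_n$. By (A) and (\ref{cone}), the part of degree $n$ of $H_p(B(\nic))$ is $IH^{n-p}(X_n,Y^{\otimes n})$, as was shown in \cite{ks1}. Taking coinvariants and duals gives (\ref{IH}). \qed

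The theorem has the following concrete consequence. Let $\sum\psi_1\otimes\dots\otimes\psi_n$ be an $\ad$-invariant $n$-linear form on $\calh$. The element $\sum\varphi(\psi_1)\cdots\varphi(\psi_n)$ is basic but in general not closed. It is $d'$-closed, so it can always be completed to a basic cocycle by terms containing fewer curvatures. No condition on the connection is required.

The space $\Ext^{p,n}_\nic(\K,\K)$ vanishes for $p>n$, and for $p\leq1$ it vanishes unless $n=p$. Therefore $H^1_B=H^3_B=0$, while $H^2_B$, $H^4_B$ and $H^5_B$ come only from $(p,n)=(1,1)$, $(2,2)$ and $(2,3)$ respectively. If $\calh$ is commutative, then $\nic=\wedge Y$ and one finds the symmetric algebra of $Y^\ast$, as for a torus.

\subsection{Finite groups and Hurwitz spaces}

Let $G$ be a finite group and $\calh=\CC G$. The $y_g$ with $g\neq1$ form a basis of $Y$, and
\[
-c(y_g\otimes y_h)=y_h\otimes y_{h^{-1}gh}.
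\]
So $\call_n$ is the permutation representation given by the Hurwitz action of $\Br_n$ on the set $\Sigma_n=(G\setminus\{1\})^n/G$ of tuples up to simultaneous conjugation. The corresponding finite covering of $U_n$ is the Hurwitz space of the $G$-coverings of $\CC$, connected or not, with exactly $n$ branch points. Let $Z_n(G)$ be the normalization of $X_n$ in this covering.

The full twist conjugates a tuple by the product of its entries, so it acts trivially on $\Sigma_n$. In particular $PSL_2(\mathbb Z)$, the quotient of $\Br_3$ by its centre, acts on $\Sigma_3$. For an orbit $O\subset\Sigma_3$, let $g(O)$ be the genus of the compactified quotient of the upper half-plane by the stabilizer of a point of $O$.

\begin{corollary}\label{groups}
For every finite group $G$ one has
\[
H^m_B(W(\CC G))\simeq\bigoplus_nIH^{2n-m}(Z_n(G))^\ast,\qquad \dim H^5_B(W(\CC G))=2\sum_{O}g(O).
\]
The dimensions of $H^2_B$ and $H^4_B$ are the numbers of braid orbits in $\Sigma_1$ and in $\Sigma_2$. If $G$ is dihedral of order $2\ell$, with $\ell\geq11$ prime, then $\dim H^5_B\geq(\ell-5)(\ell-7)/12>0$.
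\end{corollary}

\pf The mapping $Z_n(G)\to X_n$ is finite, so $IH(Z_n(G))=IH(X_n,\call_n)$. This gives the first formula. It also gives the statements on $H^2_B$ and $H^4_B$, which are dual to $IH^0(Z_1(G))$ and $IH^0(Z_2(G))$.

Likewise $H^5_B$ is dual to $IH^1(Z_3(G))$. The component of $Z_3(G)$ attached to $O$ is $\CC\times Z$, where $Z$ is a normal surface, finite over the plane of the polynomials $x^3+ax+b$ and branched only over the discriminant. The part $Z'$ of $Z$ over $(a,b)\neq(0,0)$ is smooth, and $IH^1(Z)=H^1(Z')$. Since the full twist acts trivially on $O$, the action of $\CC^\times$ by dilations lifts to $Z'$. It has finite stabilizers and the quotient is the compact curve of genus $g(O)$. The rational Euler class is nonzero, being the pull-back by a finite mapping of the one on the weighted projective line $\mathbb P(2,3)$. The Gysin sequence gives $\dim H^1(Z')=2g(O)$.

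The last statement rests on Fried's description of modular curves as dihedral Hurwitz spaces \cite{fri}. The reflections $s_a:x\mapsto2a-x$ of $\mathbb Z/\ell$ satisfy $s_bs_as_b=s_{2b-a}$. The conjugacy classes of triples $(s_{a_1},s_{a_2},s_{a_3})$ correspond to the vectors $(u,v)=(a_2-a_1,a_3-a_2)$ up to sign. The generators $\sigma_1$ and $\sigma_2$ send $(u,v)$ to $(u,v-u)$ and $(u+v,v)$. So the nonzero vectors form one orbit, whose curve is the modular curve for $\Gamma_1(\ell)$. Its genus is $(\ell-5)(\ell-7)/24$. \qed

\subsection{The case $\dim(\nic)<\infty$}

When $\nic$ is finite-dimensional the answer has the same form as for a compact connected Lie group. The top degree of $\nic$ takes the place of the dimension of the group.

\begin{theorem}\label{poly}
Let $\calh$ be as in Theorem \ref{main} and assume that $\nic$ is finite-dimensional, with top degree $\nu$. Then $H_B(W(\calh))$ is a polynomial algebra on generators of even degrees $2m_1,\dots,2m_s$, and $\sum_k(2m_k-1)=\nu$.
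\end{theorem}

\pf The homology $A$ of $(\caln,d_{\theta_0})$ is a finite-dimensional graded Hopf algebra with $A_0=\K$. In characteristic zero the powers of a nonzero primitive element of even degree are linearly independent. So neither $A$ nor its dual has such an element, and $A$ is generated by elements of odd degree. Suppose that two generators do not anticommute, and choose them with the smallest sum of degrees. All graded commutators of smaller degree vanish, so theirs is primitive. It has even degree, a contradiction. Thus $A$ is graded commutative. By Hopf's theorem \cite{mm} it is an exterior algebra on generators of odd degrees $2m_k-1$.

We next show that the top degree of $A$ is $\nu$. By Poincar\'e duality for finite-dimensional Nichols algebras \cite{hs}, an element $x\in\nic$ with $Yx=0$ lies in $\nic_\nu$. As a left $\nic$-module, $\caln$ is free on generators of degree $0$. So an element $a\in\caln$ with $Ya=0$ lies in $\caln_\nu$. Let $\Lambda\neq0$ be the product of an integral of $\calh$ by a nonzero element of $\nic_\nu$. Then
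\[
0=d_{\theta_0}(y_h\Lambda)=(h-\varepsilon(h)\one)\Lambda-y_h\,d_{\theta_0}\Lambda=-y_h\,d_{\theta_0}\Lambda
\]
for all $h$. As $d_{\theta_0}\Lambda$ has degree $\nu-1$, it vanishes. Since $\caln_{\nu+1}=0$, the class of $\Lambda$ in $A_\nu$ is nonzero. Hence $\sum_k(2m_k-1)=\nu$.

By Proposition \ref{comp}, the Eilenberg-Moore spectral sequence of the augmented differential algebra $\caln$ converges to $H_B(W)$. It is a multiplicative first quadrant spectral sequence, and $E_2=\Ext_A(\K,\K)$ is a polynomial algebra on generators of total degrees $2m_k$. It stops at $E_2$ by parity. The algebra $H_B(W)$ is commutative, so lifts of these generators generate it freely. \qed

\begin{corollary}
In characteristic zero, $H_B(W(\K S_3))$ is a polynomial algebra on six generators, of degrees $2,2,4,4,6,8$.
\end{corollary}

\pf We may take $\K=\CC$. Up to the exchange of left and right, $Y$ is the five-dimensional braided vector space of Heckenberger and Vendramin \cite[\S1.4]{hv}, with their parameters $\rho(g)=\rho(z)=\sigma(z)=-1$ and $\sigma(\epsilon)=\sigma(g^2)=1$. They prove that its Nichols algebra has dimension $2304$ and Hilbert series
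\[
(1+t)^4(1+t+t^2)(1+t^2)^2(1+t^2+t^4)(1+t^3)^2 .
\]
So Theorem \ref{poly} applies with $\nu=20$.

The set $\Sigma_1$ has two elements. The set $\Sigma_2$ has five braid orbits: two equal transpositions, two distinct transpositions, a transposition and a $3$-cycle, two equal $3$-cycles, and two inverse $3$-cycles. By Corollary \ref{groups} there are two generators of degree $2$ and $5-3=2$ generators of degree $4$. The remaining numbers $2m_k-1$ are odd, at least $5$, and have sum $20-8=12$. They must be $5$ and $7$. \qed

\section{Further comments}

Proposition \ref{weil} holds for all Hopf algebras, and parts (a) and (b) of Proposition \ref{cofree} hold for all finite-dimensional ones, over any field. Theorem \ref{main} is proved only for semisimple Hopf algebras in characteristic zero. These hypotheses give the exactness of invariants, the form $\theta_0$ and the Hodge structures. The basic cohomology remains open in the other cases, in particular for $\calh=U(\fracg)$. When $\nic$ is infinite-dimensional, Theorem \ref{main} gives the product of $H_B(W(\calh))$ only on the associated graded algebra.

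In \cite{dvl} the analogue of $\wedge\fracg^\ast$ is $C(\calh)$. For semisimple $\calh$ this algebra has no cohomology in positive degrees, so its cohomology cannot detect characteristic classes by transgression. Proposition \ref{cofree} shows that the fibre of $W(\calh)$ over its horizontal subalgebra is instead the dual of $\nic$. In the proof of Theorem \ref{poly}, it is the homology of $\caln$ which stands for the homology of the structure group.

\end{document}
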